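# Absence of real first integrals for the double spring pendulum and for all planar spring–rod chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szumiński and Maciejewski proved that the double spring pendulum is not Liouville integrable by complex meromorphic functions. We prove a stronger statement for every planar pendulum with $n\ge2$ links, each a rod or a spring, and at least one spring. For all positive masses, lengths and stiffnesses, every real-meromorphic first integral on a sufficiently high energy level is constant. Without gravity, it is functionally dependent on the angular momentum. In particular, there is not even one additional real-analytic first integral. For the double spring pendulum in gravity, the result holds on every level above the least energy at which the spring can shrink to a point. The proof studies slow collisions of the two ends of a spring. These pass each first integral down to the chain with that spring contracted, which permits an induction on the number of links.

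**Keywords:** Double spring pendulum; Multiple elastic pendulum; Real-analytic non-integrability; Collisions; Holonomy

## 1. Introduction and motivation

Pendulums with elastic arms are standard test cases for non-integrability methods. Maciejewski, Przybylska and Weil [2] completed the proof of meromorphic non-integrability of the classical spring pendulum. Martínez and Simó [3] treated a nonlinear version by higher variational equations. Szumiński and Maciejewski [1] considered the double spring pendulum, a rod followed by a spring, and proved that it is not meromorphically integrable, with or without gravity. Szumiński and Kapitaniak [4] applied the same method to a double pendulum with a counterweight. Rozas [5] recently studied the equations of motion and small oscillations of a chain of arbitrarily many springs. We know of no non-integrability theorem for such chains.

The proofs in [1–4] rest on Morales–Ramis theory [6], by which Liouville integrability forces the Galois group of the variational equations to have an Abelian identity component. This approach has two limitations here. First, it concerns integrals that are meromorphic near a whole complex phase curve, and a real-analytic integral need not extend that far. Second, the Galois group is found by algorithms for equations of order two or four [7], whereas the order grows with the number of links.

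The aim of this paper is to remove both limitations. We determine all real-meromorphic first integrals, for any number of links and even on individual energy levels. The obstruction comes from the term $-kl|r|$ in the spring potential $\frac12k(|r|-l)^2$. This conical singularity forces a real first integral to be invariant under certain complex holonomy maps.

Several ingredients have well-known origins. The action of monodromy on the leading terms of an integral is due to Ziglin [8], who also used monodromy to exclude real-analytic integrals [9]. Shibayama [10] excluded real-meromorphic integrals of homogeneous systems by blowing up collisions. Our Lemma 1 adapts the relation between first integrals and the holonomy of a saddle studied by Mattei and Moussu [11]. Our return map is that of a degenerate billiard in the sense of Bolotin [12], and its description by two involutions follows Melrose [13]. Lemma 8 verifies an observability rank condition of the kind introduced in [14].

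Section 2 introduces the model. Section 3 derives the conditions that collisions impose on a first integral. Section 4 states and proves the main theorems. Two analytic lemmas are proved in the appendix.

## 2. Description of the system

Masses $m_1,\dots,m_n>0$ move in a vertical plane at the points $x_j=r_1+\dots+r_j$, and the pivot is $x_0=0$. Link $j$ is either a rod, with $|r_j|=l_j>0$, or a spring of stiffness $k_j>0$ and natural length $l_j>0$. With a gravity vector $\mathbf g$ of length $g\ge0$, the Lagrange function is

$$
L=\frac12\sum_j m_j|\dot x_j|^2-V,\qquad V=-\sum_j m_j\,\mathbf g\cdot x_j+\frac12\sum_{\rm springs}k_j(|r_j|-l_j)^2. \tag{2.1}
$$

The system of [1] has $n=2$, with the rod first and the spring second.

The phase space $P$ consists of the states in which all springs have non-zero length. Let $H$ be the energy and $M$ the angular momentum about the pivot. Let $P_h$ be the level $H=h$ with any equilibria removed.

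If there are at least two degrees of freedom, the manifold $P_h$ is connected. Indeed, one can turn all links in the downward direction and then bring the springs to their equilibrium lengths without increasing $V$. So $\{V<h\}$ is connected, and the sphere bundle over it is dense in $P_h$.

A function is *real-meromorphic* if it is locally a quotient of real-analytic functions. We call a first integral $F$ on an open subset of $P_h$ *trivial* if $dF=0$ when $g>0$, and if $dF\wedge dM=0$ when $g=0$. On a connected domain it suffices to check this on a non-empty open subset.

Select a spring $i$, and put $r=r_i$, $v=\dot r$ and $\kappa=k_il_i$. Let $z\in Z$ collect the coordinates of the other links and their conjugate momenta. Since $H+\kappa|r|$ is analytic at $r=0$, the equations of motion are

$$
\dot r=v,\qquad \dot v=a(r,v,z)+\kappa G\frac r{|r|},\qquad \dot z=b(r,v,z), \tag{2.2}
$$

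with $a,b$ analytic. Here $G=\partial^2H/\partial p_r^2$ is a positive definite $2\times2$ matrix depending only on the angles of the rods. Completing the square in $p_r$ gives

$$
H|_{r=0}=K(z)+\tfrac12\,v\cdot G^{-1}v,\qquad b(0,0,z)=X_K(z), \tag{2.3}
$$

where $X_K$ is the Hamiltonian vector field of $K$.

The function $K$ is the Hamiltonian of the *contracted chain*, in which the two ends of the spring are joined. We keep the constant $\frac12k_il_i^2$ in $K$, and write $\Gamma$ for the level $K=h$ without equilibria. On $Z$ define

$$
\Phi=G^{-1}a(0,0,z),\qquad u=1-\frac{4\det G}{(\operatorname{tr}G)^2},\qquad \Xi=(\operatorname{tr}G)^{-1/3}X_K . \tag{2.4}
$$

The force needed to maintain $r=0$ is $-\Phi$, so $\Phi$ is the tension at the new joint. The function $u$ measures the anisotropy of $G$.

## 3. Collision analysis

For complex solutions we replace $|r|$ by a variable $\rho\neq0$ with $\rho^2=r\cdot r$. Suppose a solution returns to its initial point when $t$ traverses a loop. Continuing nearby solutions along that loop defines its *holonomy*. This is a symplectic germ that preserves $H$ and commutes with the flow.

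### 3.1. Transversal collisions

A collision $r=0$ is *transversal* if $v\ne0$. By (2.3), the transversal collisions of energy $h$ form a bundle of ellipses over $\{K<h\}$. We use the Levi-Civita variables

$$
r=(\xi_1^2-\xi_2^2,\ 2\xi_1\xi_2),\qquad \rho=\xi_1^2+\xi_2^2 .
$$

In the variables $(\xi,v,z)$, the energy level is an analytic manifold near each transversal collision.

**Lemma 1.** *Let $F$ be a real-meromorphic first integral on the part of $P_h$ near a transversal collision.*

*(a) $F$ extends to a meromorphic function of $(\xi,v,z)$, even in $\xi$, on a full complex neighbourhood of the collision in the energy level. The extension is holomorphic if $F$ is analytic along the incoming or the outgoing collision orbit.*

*(b) Let a real solution $r=\rho(t)(\cos\theta(t),\sin\theta(t))$, with $\rho,\theta,z$ holomorphic, pass through the collision. Then $F$ is invariant under the holonomy of a small loop around the collision time, based on the side $\rho>0$.*

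*(c) Where the extension is holomorphic, its restriction to $\xi=0$ is locally constant on each ellipse $z=\mathrm{const}$.*

The proof is in the appendix.

### 3.2. Grazing collisions

A *grazing direction* at $z\in Z$ is a unit vector $e$ such that

$$
a(0,0,z)+\kappa Ge=\gamma e \tag{3.1}
$$

for some real $\gamma\neq0$. Put

$$
N=\kappa\,e^\perp\cdot Ge^\perp>0,\qquad \lambda=N/\gamma .
$$

The direction is *non-resonant* if $\lambda\ne j(j+1)/2$ for all integers $j\geq1$. Since then $N\ne\gamma$, it continues analytically in $z$.

A point $z$ is *admissible* if it has two non-resonant grazing directions $e_1,e_2$ with $\gamma_1>0$ and $\gamma_2\ne\gamma_1$.

Every point with sufficiently large $|\Phi|$ is admissible. To see this, let $e_1$ maximize and $e_2$ minimize $a\cdot e+\frac12\kappa\,e\cdot Ge$ on the unit circle. Then $\gamma_1\ge|a|$ and $\gamma_2\le\kappa\|G\|-|a|$. If $|a|>2\kappa\|G\|$, we get $\gamma_2<0$ and $|\lambda_1|,|\lambda_2|<1$. Finally, $G$ and $G^{-1}$ are bounded.

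**Lemma 2.** *Fix a non-resonant grazing direction at $z_0$. There is a family of solutions of (2.2),*

$$
r=\rho\,(\cos\theta,\sin\theta),\qquad \rho(0)=\rho_0,\quad \dot\rho(0)=0,\quad z(0)=z^0,
$$

*in which $\rho,\theta,z$ are holomorphic in $(t,\rho_0,z^0)$ near $(0,0,z_0)$ and real for real arguments. For $\rho_0=0$, the angle $\theta(0)$ gives the chosen grazing direction at $z^0$, and $\ddot\rho(0)=\gamma(z^0)$.*

This is also proved in the appendix.

Let $z_0\in\Gamma$. On the family we have $H=K(z^0)+O(\rho_0)$. Its members of energy $h$ therefore form a manifold $S$ with coordinates $p=(\rho_0,\zeta)$, where $\zeta\in\Gamma$ and $z^0=\zeta+O(\rho_0)$. For small $t_0$ and much smaller $\rho_0\neq0$, the function $\rho$ has exactly two zeros in $|t|\le t_0$. They are simple and asymptotic to $\pm\sqrt{-2\rho_0/\gamma}$.

**The return map.** The manifold $\widehat S=\{(t,p):\rho=0\}$ has coordinates $(t,\zeta)$, and $\rho_0=O(t^2)$ on it. By (2.3), the collision point satisfies

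$$
z=\zeta+tX_K(\zeta)+O(t^2),\qquad h-K(z)=\sigma^2,\qquad \sigma:=\dot\rho\sqrt{\tfrac12e\cdot G^{-1}e},
$$

where $e=(\cos\theta,\sin\theta)$ and $\dot\rho=\gamma t+O(t^2)$. Thus $(z,\sigma)$ identifies $\widehat S$ locally with the double cover

$$
\widehat Z=\{(z,\sigma):\sigma^2=h-K(z)\}.
$$

Choose canonical coordinates $(s,x,w)$ on $Z$ with $x=h-K$ and $X_K=\partial_s$. Then $(s,w,\sigma)$ are coordinates on $\widehat Z$. Exchanging the two zeros of $\rho$ is a holomorphic involution $t\mapsto-t+O(t^2)$. Let $B$ be this involution followed by $\sigma\mapsto-\sigma$. Since $e\cdot G^{-1}e=N/(\kappa\det G)$, we obtain

$$
B(s,w,\sigma)=(s+\tau\sigma,\ w,\ \sigma)+O(\sigma^2),\qquad \tau^2=\frac{8\kappa\det G}{\lambda\gamma^3}, \tag{3.2}
$$

where $\tau$ is a function on $\Gamma$.

The map $(t,p)\mapsto(r,v,z)$ is holomorphic even where $\rho=0$. The pullback of the canonical form is closed and annihilates $\partial_t$, because $H=h$. It therefore comes from a form $\omega_S$ on $S$. Restricting to $r=0$ shows that $\omega_S$ and the canonical form of $Z$ have the same pullback to $\widehat S$. Hence $\omega_S$ is non-degenerate for $\rho_0\ne0$, and $B$ is symplectic for $\sigma\ne0$.

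**The monodromy.** In the variational equations along the family, the only singular term is

$$
\rho^{-1}\kappa Ge^\perp\,(e^\perp\cdot\delta r)
$$

in the equation for $\delta v$. At a simple zero of $\rho$ the residue $R$ has rank one and $R^2=0$. The local monodromy is therefore conjugate to $I+2\pi iR$.

Let $\Lambda(p)$ be the trace of the monodromy along $|t|=t_0$, minus $\dim P$. It is holomorphic on $S$. For $\rho_0=0$, the substitution $\delta r=t\eta$ gives a system with a simple pole. Its residue is zero apart from the block

$$
\begin{pmatrix}-I&I\\ (2\kappa/\gamma)\,Ge^\perp(e^\perp)^T&0\end{pmatrix}.
$$

This block has eigenvalues $0$, $-1$ and $\frac12(-1\pm\sqrt{1+8\lambda})$. At a simple pole, each eigenvalue $\nu$ of the residue gives the eigenvalue $e^{2\pi i\nu}$ of the monodromy. Thus

$$
\Lambda|_{\rho_0=0}=-4\cos^2\!\Big(\frac\pi2\sqrt{1+8\lambda}\Big), \tag{3.3}
$$

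which is non-zero by non-resonance.

At an admissible point we obtain two maps $B_1,B_2$ and two functions $\Lambda_1,\Lambda_2$, all on the same $\widehat Z$.

### 3.3. First integrals near a grazing collision

**Lemma 3.** *Let $z_0\in\Gamma$ be admissible, and let $U$ be a neighbourhood of $(r,v,z)=(0,0,z_0)$. Let $F$ be a real-meromorphic first integral on $U\cap P_h$. The values of $F$ at collisions define a function $f(z)$ on $\{K<h\}$ near $z_0$. It extends meromorphically to a neighbourhood of $z_0$, and on $\widehat Z$ it satisfies*

$$
f\circ B_j=f,\qquad X_f\Lambda_j=0,\qquad j=1,2. \tag{3.4}
$$

*If $f$ is constant, or if $g=0$ and $df\wedge dM=0$, then $F$ is trivial on a non-empty open set.*

*Proof.* **Step 1: two holonomies preserve $F$.** Take either family and a real $p\in S$ with $\rho_0\gamma<0$, so that both collisions are real. Choose the base time $t_b=0$ if $\gamma<0$, and either of $t_b=\pm t_0$ if $\gamma>0$. In all cases $\rho(t_b)>0$.

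Let $O$ be a local complex section of the flow in the energy level at the base point. It is symplectic, of dimension $\dim Z+2$. Since $\omega_S$ is non-degenerate, $S$ embeds locally in $O$ with codimension two. Loops around the two collision times give symplectic germs $\Psi_1,\Psi_2$ of $O$. They fix $S$ pointwise, because the solutions in the family are single-valued.

If $\gamma<0$, both collisions are reached from $t_b$ through $\rho>0$. Lemma 1(b) then gives $F\circ\Psi_j=F$.

If $\gamma>0$, that lemma gives the identity for the nearer collision. The function $F$ is meromorphic in a fixed complex neighbourhood of the base point of the solution with $\rho_0=0$. We may therefore continue the identity as $\rho_0$ goes once around $0$, deforming the time loop to avoid the zeros of $\rho$. The zeros are exchanged by a half-turn, so we obtain invariance for a loop around the other collision.

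In both cases the product of the two loops, in a suitable order, is freely homotopic to $|t|=t_0$.

**Step 2: no invariant hypersurface contains $S$.** Each $d\Psi_j$ is symplectic and differs from $I$ by rank at most one. Thus $d\Psi_j=I+c_j\,\omega(w_j,\cdot)\,w_j$ for some $c_j$ and $w_j$, and by (3.3)

$$
-c_1c_2\,\omega(w_1,w_2)^2=\operatorname{tr}(d\Psi_1d\Psi_2)-\dim O=\Lambda(p)\ne0 .
$$

It follows that $TS$ is the symplectic complement of the span of $w_1,w_2$. On the normal plane to $S$, the maps $d\Psi_j$ are non-trivial unipotent maps with different fixed lines. The only finite orbit of such a map on lines is its fixed line. So no non-empty finite set of lines is invariant under both.

Suppose a hypersurface invariant under $\Psi_1,\Psi_2$ contained $S$. At a generic point of $S$, the lowest normal Taylor term of its equation would be a binary form of positive degree. Its zero lines would form such a finite set, which is impossible.

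Hence neither the zero set nor the polar set of a non-zero invariant meromorphic germ contains $S$. In particular, $F$ is holomorphic at generic points of $S$.

**Step 3: construction of $f$.** The transversal collisions over a small half-ball of $\{K<h\}$ at $z_0$ form a connected manifold. By Lemma 1(a), $F$ extends meromorphically along it. By Step 2 the extension is holomorphic at some of its points, and hence at generic ones. By Lemma 1(c), its restriction is a real-meromorphic function $f(z)$.

Take the family with $\gamma_1>0$, and let $F_\pm(p)$ be the values of $F$ at the times $\pm t_0$. By Step 2 these are meromorphic functions on $S$, including near $\rho_0=0$. For real $p$ with $\rho_0>0$ there is no real collision, so $F_+=F_-$. This equality therefore holds identically.

Lift the common function to $\widehat S\simeq\widehat Z$. At generic real points it equals $f(z)$ for both signs of $\sigma$: use $F_-$ at the earlier collision and $F_+$ at the later one. So the lift is even in $\sigma$, and it gives the meromorphic extension of $f$. It comes from $S$, so $f\circ B_1=f$.

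The same argument gives $f\circ B_2=f$ if $\gamma_2>0$. If $\gamma_2<0$, this identity holds because a real orbit in $P_h$ joins the two collisions.

**Step 4: the remaining assertions.** Near a generic point of $S$, the field $X_F$ on $O$ commutes with both $\Psi_j$. Along $S$ it is fixed by both $d\Psi_j$, and so it is tangent to $S$. Its flow conjugates the maps $d\Psi_1d\Psi_2$ at different points of $S$, whence $X_F\Lambda=0$. The collision map $S\to Z$ is locally symplectic and carries $F|_S$ to $f$. This proves (3.4).

If $f=c$, the invariant germ $F-c$ vanishes on $S$, and so it is zero by Step 2. If $g=0$ and $df\wedge dM=0$, write $f=\phi(M)$ near a generic collision point and apply the same argument to $F-\phi(M)$. ∎

Next we extract from (3.4) conditions that involve only the contracted chain.

**Lemma 4.** *Let $f$ be real-meromorphic near an admissible point of $\Gamma$ and satisfy (3.4).*

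*(a) Near the points of $\Gamma$ where $f$ is analytic, $f|_\Gamma$ is a first integral of $X_K$. The field $Y=X_f|_\Gamma$ is tangent to $\Gamma$, and*

$$
Yu=0,\qquad Y|\Phi|^2=0,\qquad [Y,\Xi]=0. \tag{3.5}
$$

*(b) If $f\not\equiv0$ has a zero or a pole along $\Gamma$, then $X_Ku=X_K|\Phi|^2=0$ on $\Gamma$ near that point.*

*Proof.* (a) Write $f=f_0(s,w)+xf_1(s,w)+O(x^2)$. The term of order $\sigma$ in $f\circ B_j=f$ gives $\partial_sf_0=0$. Hence $X_f$ lifts holomorphically to $\widehat Z$, with

$$
Y=X_{f_0}-f_1\partial_s,\qquad X_fs=-f_1+O(\sigma^2),\qquad X_f\sigma=\tfrac12\sigma\,\partial_sf_1+O(\sigma^3).
$$

The map $B_j$ is symplectic and preserves $f$, so $X_f(s\circ B_j)=(X_fs)\circ B_j$. The terms of order $\sigma$ give

$$
Y\tau_j=-\tfrac32\,\tau_j\,\partial_sf_1 .
$$

Consequently

$$
Y(\tau_1/\tau_2)=0,\qquad [Y,|\tau_1|^{2/3}X_K]=0. \tag{3.6}
$$

By (3.3), $\Lambda_j|_\Gamma$ is a non-constant entire function of $\lambda_j$. So (3.4) gives $Y\lambda_j=0$. By (3.2) and (3.6), $Y$ also annihilates $\gamma_1/\gamma_2$. It thus annihilates all ratios of $\gamma_1,\gamma_2,N_1,N_2$.

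These ratios determine $(G,a)$ up to rotation and scale. Use the orthonormal frame in which $e_{1,2}=(\cos\psi,\pm\sin\psi)$ with $0<\psi<\pi$, and let $G_{jk}$ be the entries of $G$ in this frame. Subtracting the two equations (3.1) gives

$$
2\kappa G_{22}=\gamma_1+\gamma_2,\qquad 2\kappa G_{12}=(\gamma_1-\gamma_2)\cot\psi .
$$

The definition of $N_j$ then gives

$$
N_2-N_1=2(\gamma_1-\gamma_2)\cos^2\psi,\qquad N_1+N_2=2\kappa\,(G_{11}\sin^2\psi+G_{22}\cos^2\psi).
$$

As $\gamma_1\ne\gamma_2$, we get $Y\psi=0$. So $Y$ annihilates the entries of $G/\gamma_1$ and, by (3.1), those of $a/\gamma_1$. It therefore annihilates $u$, $|\Phi|^2$ and $\tau_1^2\operatorname{tr}G$, which are functions of these entries and $\psi$. Together with (3.6) this proves (3.5).

(b) Near a generic point of $\Gamma$ write $f=\pm x^m f_*$, with $m\ne0$ and $f_*>0$ analytic. The function $xf_*^{1/m}$ also satisfies (3.4). Indeed, its Hamiltonian field is proportional to $X_f$. Moreover $B_j$ multiplies it by a root of unity, which equals $1$ by (3.2). The field $Y$ of this function is $-f_*^{1/m}X_K$, so (a) gives the claim. ∎

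## 4. Integrability analysis

We can now state the main results.

**Theorem 4.1.** *Consider the chain (2.1) with $n\ge2$ links, at least one of them a spring. Let all masses, lengths and stiffnesses be positive. There is a number $h_*$ such that, for every $h>h_*$, each real-meromorphic first integral on $P_h$ is*

- *constant, if $g>0$;*
- *functionally dependent on $M$, if $g=0$.*

*Consequently, each real-meromorphic first integral on $P$ is functionally dependent on $H$ if $g>0$, and on $H$ and $M$ if $g=0$.*

**Theorem 4.2.** *For the double spring pendulum with $g>0$ one can take*

$$
h_*=\tfrac12k_2l_2^2-(m_1+m_2)gl_1 .
$$

*In the dimensionless parameters of [1], this is $\frac12\delta^2-\omega(\mu+1)$.*

A complex meromorphic first integral restricts to $P$, and its real and imaginary parts are real-meromorphic first integrals. So Theorem 4.1 contains the non-integrability theorem of [1].

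### 4.1. Outline of the proof

We first show that a first integral descends to the contracted chain, and that it is trivial if its descendant is. This already gives Theorem 4.2. In general we contract springs until only the rods, or a single spring, remain. We do not need to know the first integrals of that last chain, because the conditions (3.5) force the descendant to be trivial.

**Lemma 5.** *Suppose the contracted chain consists of $\nu\ge2$ rods, with angles $\varphi_1,\dots,\varphi_\nu$. As a function of the differences $\varphi_{j+1}-\varphi_j$, the function $u$ has a non-degenerate local maximum at $0$.*

*Proof.* Remove the selected spring. The *mobility* $W$ of a mass is the matrix giving its change of velocity under an impulse. The matrix $G$ is the sum of the mobilities of the two ends of the spring.

Attach a mass $m$, by a rod of direction $e$, to a point of mobility $W'$. Solving the rod constraint for the impulse in the rod gives

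$$
W=\frac{I-c\,ee^T}{m},\qquad c=\frac1{1+m\,e\cdot W'e}.
$$

The recursion starts with $W'=0$ at the pivot, or with $W'=I/m_n$ at the free end. In both cases the first $c$ is a positive constant. At later steps $e\cdot W'e=(1-c'\cos^2\Delta)/m'$, where $\Delta$ is the angle between consecutive rods. So $c$ has positive derivative with respect to $c'\cos^2\Delta$. By induction, $c$ has a non-degenerate maximum when the rods involved point in the same direction.

We obtain $G=c_0I-c_+e_+e_+^T-c_-e_-e_-^T$. Here $c_0$ is constant, $e_\pm$ are the directions of the rods adjacent to the spring, and $c_\pm$ have the maximum property just described. If one side has no rods, its coefficient is zero. With $\Delta$ the angle between $e_+$ and $e_-$,

$$
u=\frac{(c_++c_-)^2-4c_+c_-\sin^2\Delta}{(2c_0-c_+-c_-)^2}.
$$

At $\Delta=0$ this has positive derivative with respect to $c_++c_-$, and the claim follows. ∎

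Call a contraction *exceptional* if $g=0$ and the contracted chain is a single rod. The *block* of the new joint is the set of masses, possibly including the pivot, connected to that joint by rods alone.

**Lemma 6.** *For a non-exceptional contraction, $X_Ku$ and $X_K|\Phi|^2$ do not both vanish on a non-empty open subset of $\Gamma$.*

*Proof.* Suppose the contracted chain contains a spring, and consider vertical motions with all links pointing downward. Let $m'$ and $m''$ be the masses of the block above and below the joint. Let $T'$ and $T''$ be the tensions of the springs just above and below the block, with $T''=0$ if there is none below. Newton's law gives the downward component

$$
\Phi=\frac{m''T'+m'T''}{m'+m''}, \tag{4.1}
$$

or $\Phi=m''g+T''$ if the block contains the pivot. In either case $\Phi$ is a non-constant affine function of the spring lengths. So there is a state of energy $h$ with $\Phi\dot\Phi\ne0$. As $\Gamma$ is connected, the claim follows.

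If the contracted chain consists of two or more rods, then $u$ is a non-constant function of the configuration by Lemma 5. Thus $X_Ku$ cannot vanish on an open subset of $\Gamma$.

Finally, let it be one rod of length $l$ and angle $\varphi$, and let $g>0$. On $\Gamma$,

$$
T:=m_2(g\cos\varphi+l\dot\varphi^2)=3m_2g\cos\varphi+\mathrm{const}.
$$

Let $e$ be the direction of the rod. Then $\Phi=Te$ if the spring is the second link, and $\Phi=Te+m_1\mathbf g$ if it is the first. In both cases $|\Phi|^2$ is a polynomial of degree two in $\cos\varphi$, so it is non-constant on every arc of $\Gamma$. ∎

**Lemma 7.** *Let $F$ and $f$ be as in Lemma 3.*

*(a) For a non-exceptional contraction, $f|_\Gamma$ is a real-meromorphic first integral of the contracted chain. If it is trivial, then $F$ is trivial on a non-empty open set.*

*(b) If the contracted chain is a single rod, then $F$ is trivial on a non-empty open set, for any $g\ge0$.*

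*Proof.* (a) By Lemmas 4(b) and 6, a non-zero solution of (3.4) has neither a zero nor a pole along $\Gamma$. So $f|_\Gamma$ is defined, and it is a first integral by Lemma 4(a).

If $f|_\Gamma=c$, then $f-c$ is a solution vanishing on $\Gamma$, so $f=c$. If $g=0$, then $M$ satisfies (3.4) by Lemma 3, and $M|_\Gamma$ is non-constant. A trivial $f|_\Gamma$ therefore equals some $\phi(M)$ near a generic point, and the same argument gives $f=\phi(M)$. In both cases Lemma 3 applies.

(b) For $g>0$ use (a): $\Gamma$ is a curve, so $f|_\Gamma$ is locally constant.

For $g=0$, the coordinate $x=h-K$ is a function of $M$, so it satisfies (3.4). Expand $f=\sum_{j\ge m}f_j(s)x^j$ near a generic point of $\Gamma$. Lemma 4(a) applied to $f/x^m$ shows that $f_m$ is constant. Subtract $f_mx^m$ and repeat. We find that $f$ is a function of $M$, and Lemma 3 applies. ∎

*Proof of Theorem 4.2.* The stated $h_*$ is $\min K$, so $\Gamma\ne\emptyset$ for $h>h_*$. In the frame $(e,e^\perp)$ of the rod,

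$$
G=\operatorname{diag}\Big(\frac1{m_2},\ \frac1{m_1}+\frac1{m_2}\Big),\qquad \Phi=Te .
$$

The vectors $\pm e$ satisfy (3.1), with

$$
\gamma=\frac{\kappa\pm T}{m_2},\qquad \lambda=\frac{\kappa(1+m_2/m_1)}{\kappa\pm T}.
$$

For all but countably many values of $T$, both directions are non-resonant and the two values of $\gamma$ are distinct. The larger one is positive. Since $T$ varies along $\Gamma$, an admissible point exists. Lemma 7(b) and the connectedness of $P_h$ finish the proof. ∎

### 4.2. The last contraction

**Lemma 8.** *Suppose the contracted chain is a single spring, or consists of $\nu\ge2$ rods. Let $h$ be sufficiently large, and let $Y$ be an analytic vector field on an open subset of $\Gamma$ satisfying (3.5). Then $Y=0$ if $g>0$, and $Y$ is proportional to $X_M$ if $g=0$.*

*Proof.* First consider one spring, of length $\ell$ and angle $\varphi$. The matrix $G$ is constant, so $[Y,X_K]=0$. Also $|\Phi|^2$ is a positive multiple of $(\ell-l)^2$, where $l$ is the natural length. Thus $Y$ annihilates $\ell$, $\dot\ell$, $\ddot\ell$ and $K$. By the radial equation and the formula for the energy, it annihilates

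$$
\ell\dot\varphi^2+g\cos\varphi\qquad\text{and}\qquad\tfrac12\ell\dot\varphi^2-g\cos\varphi .
$$

So $Y\dot\varphi=0$ and $g\,Y\varphi=0$, as claimed.

Now consider $\nu$ rods, and renumber the masses and lengths. The equations of motion are

$$
\sum_kA_{jk}\big[\cos(\varphi_j-\varphi_k)\ddot\varphi_k+\sin(\varphi_j-\varphi_k)\dot\varphi_k^2\big]+gl_j\bar m_j\sin\varphi_j=0,
$$

where $\bar m_j=m_j+\dots+m_\nu$ and $A_{jk}=l_jl_k\bar m_{\max(j,k)}$. We have $A=E^T\operatorname{diag}(m_j)E$, where $E_{jk}=l_k$ for $k\le j$ and $E_{jk}=0$ otherwise. Since $E^{-1}$ is bidiagonal, $A^{-1}$ is tridiagonal with non-zero off-diagonal entries. So for every positive diagonal matrix $D$, the matrix $A^{-1}D$ has simple positive eigenvalues.

By (3.5), $Y$ annihilates all the functions $\Xi^ju$, $j\ge0$. We compute their generic rank at an equilibrium. By Lemma 5 the quadratic part of $u$ is $-Q$, where $Q(\eta)>0$ for every real vector $\eta$ whose entries are not all equal.

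Suppose the linearized motions at the equilibrium are

$$
\eta(t)=\sum_\alpha\big(c_\alpha^+e^{i\omega_\alpha t}+c_\alpha^-e^{-i\omega_\alpha t}\big)\eta_\alpha,\qquad Q(\eta_\alpha)>0, \tag{4.2}
$$

with distinct $\omega_\alpha>0$. The quadratic part of $\Xi^ju$ is a non-zero multiple of

$$
Q_j(c)=\frac{d^j}{dt^j}Q(\eta(t))\Big|_{t=0}.
$$

These forms have no common complex zero $c\ne0$. Indeed, such a zero would give $Q(\eta(t))\equiv0$. But for the largest frequency present, the coefficients of $e^{\pm2i\omega_\alpha t}$ are $(c_\alpha^\pm)^2Q(\eta_\alpha)$, and they are not both zero.

Finitely many $Q_j$ therefore define a finite polynomial map, whose differential is generically injective. A non-zero maximal minor of this differential is the leading term of the corresponding minor for the functions $\Xi^ju$. So the differentials of these functions generically span the cotangent space. It remains to verify (4.2).

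**Case with $g\ne0$.** At the hanging equilibrium in $Z$ the linearized equation is

$$
A\ddot\eta+D\eta=0,\qquad D=\operatorname{diag}(gl_j\bar m_j).
$$

Its frequencies are distinct. If $(1,\dots,1)$ were a mode of frequency $\omega$, then

$$
\sum_{k\ge j}m_k\big(\omega^2(l_1+\dots+l_k)-g\big)=0\quad\text{for all }j .
$$

Each summand would vanish, which is impossible for $\nu\ge2$. So (4.2) holds.

The non-zero minor is a power of $\operatorname{tr}G$ times a rational function of $\cos\varphi_j$, $\sin\varphi_j$ and $\dot\varphi_j$. Its zero set has finitely many irreducible components. It can therefore contain an open piece of $\{K=h\}$ for only finitely many $h$. For all other $h$ we get $Y=0$.

**Case with $g=0$.** The function $u$ and the field $\Xi$ descend to the quotient of $\Gamma$ by rotations. The straight rigid rotation $\varphi_j=\Omega t$ is an equilibrium of this quotient. Relative angles and relative velocities are local coordinates near it. The linearization, taken modulo constant vectors, is

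$$
A\ddot\eta+\Omega^2(D-A)\eta=0,\qquad D=\operatorname{diag}\Big(\sum_kA_{jk}\Big).
$$

The matrix $D-A$ is positive semidefinite, with kernel spanned by $(1,\dots,1)$. The other modes have distinct positive frequencies, so (4.2) holds on the quotient. As $\Gamma$ is connected, the common kernel of the differentials $d(\Xi^ju)$ on $\Gamma$ is generically spanned by $X_M$. ∎

### 4.3. Induction on the number of springs

*Proof of Theorem 4.1.* Let the *core* be the set of all rods, or the first spring if there are no rods. Contract the other springs one at a time, always choosing one adjacent to a core link. This gives chains $\mathcal X_0,\dots,\mathcal X_q$ with $q\ge1$, where $\mathcal X_0$ is the given chain and $\mathcal X_q$ is the core.

Choose a state $y_q$ of the core, of energy $h$, as follows.

- For a core of rods, all rods point downward and have a common angular velocity $\Omega$. Then $|\Omega|\to\infty$ as $h\to\infty$.
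- For a core spring, take a large fixed length and a non-zero radial velocity.

Let $y_j$ be the limiting state of $\mathcal X_j$ in which the core links are as in $y_q$ and the other springs have $r=v=0$. Its energy is $h$. Its velocity is non-zero, so the energy level near $y_j$ is parametrized by the configuration and the direction of the velocity. Collisions have codimension two. Hence $y_j$ has arbitrarily small neighbourhoods whose intersections with $P_h(\mathcal X_j)$ are connected.

*Admissibility.* We claim that for large $h$ and $j\ge1$, all states of $\mathcal X_j$ near $y_j$ are admissible for the contraction $\mathcal X_{j-1}\to\mathcal X_j$. It suffices to show that $|\Phi|$ is large. Near $y_j$, gravity and the forces of the non-core springs are bounded independently of $h$.

For a core spring, (4.1) holds as a vector identity. Its term $T'$ is as large as we wish, by the choice of the length.

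For a core of rods, $\Phi$ is a bounded term plus a quadratic form in the angular velocities. At $y_j$ the quadratic term has magnitude

$$
\Omega^2\sum m_k\,(|x_k|-d),
$$

where the sum is over the masses of the block below the joint. Here $d=0$ if the block contains the pivot. Otherwise $d$ is the distance from the pivot to the centre of mass of the block. The numbers $|x_k|$ are non-decreasing along the chain, and the block contains a rod. So the sum is positive, which proves the claim.

*Induction.* We show, for $j=q-1,\dots,0$, that every real-meromorphic first integral on $P_h(\mathcal X_j)$ near $y_j$ is trivial near $y_j$.

For $j=q-1$, apply Lemma 3 at $z_0=y_q$. If the core is a single rod, Lemma 7(b) gives the result. Otherwise Lemmas 4 and 8 show that, along $\Gamma$, the differential $df$ vanishes if $g>0$ and is proportional to $dM$ if $g=0$. So $f|_\Gamma$ is trivial, and Lemma 7(a) applies.

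Assume the statement for some $j$ with $1\le j\le q-1$, and let $F$ be a first integral of $\mathcal X_{j-1}$ near $y_{j-1}$. Apply Lemma 3 at every point of $\Gamma=P_h(\mathcal X_j)$ near $y_j$. The resulting germs $f$ agree on overlaps, because on $\{K<h\}$ they are all given by the collision values of $F$. The contraction is not exceptional, as $\mathcal X_j$ contains a spring. By Lemma 7(a), $f|_\Gamma$ is a real-meromorphic first integral of $\mathcal X_j$ near $y_j$. It is trivial by the induction hypothesis. Hence $F$ is trivial, by Lemma 7(a) and connectedness.

The case $j=0$ and the connectedness of $P_h$ prove the assertion about energy levels.

Finally, let $F$ be a real-meromorphic first integral on $P$. Take an open set on which $F$ is analytic and $H>h_*$. The restriction of $F$ to each level meeting this set is real-meromorphic, and hence trivial. So $dF\wedge dH=0$ there if $g>0$, and $dF\wedge dH\wedge dM=0$ if $g=0$. These identities extend to the connected manifold $P$. ∎

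## 5. Summary and conclusions

A planar chain of two or more links that contains a spring has no real-meromorphic first integrals beyond those given by its evident symmetries. This strengthens the theorem of [1] in four respects:

- the integrals need only be defined on the real phase space;
- even one additional integral is excluded;
- the conclusion holds on individual energy levels;
- the number and arrangement of the links are arbitrary.

The obstruction is local, since the proof uses an integral only near the single limiting state $y_0$. It depends on $\kappa\ne0$, and some such hypothesis is necessary: a chain of springs with zero natural lengths is linear and integrable.

Our results do not cover chains of rods alone, or integrals defined only on a level below $h_*$. Nor do they establish positive entropy for the chaotic motion observed numerically in [1].

## Appendix A. Proofs of Lemmas 1 and 2

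*Proof of Lemma 1.* (a) Identify the real plane with $\mathbb C$, so that $r=\xi^2$, and multiply the vector field by $\rho$. We obtain the real-analytic system

$$
\xi'=\tfrac12\bar\xi v,\qquad v'=\rho a+\kappa Gr,\qquad z'=\rho b .
$$

In the energy level, $\{\xi=0\}$ is a manifold of equilibria of codimension two, with normal eigenvalues $\pm|v|/2$. No multiple $k\ge2$ of either is an eigenvalue. Hence each equilibrium has analytic stable and unstable curves, which depend analytically on it [15]. Straightening these curves gives real-analytic coordinates $(\alpha,\beta,y)$, centred at the collision, in which

$$
\alpha'=\alpha A_1,\qquad \beta'=-\beta A_2,\qquad y'=\alpha\beta A_3,\qquad A_1(0)=A_2(0)>0 .
$$

On a complex polydisc of small radius $2\varepsilon$, the orbits satisfy

$$
\frac{d\beta}{d\log\alpha}=-\beta\,(1+O(\varepsilon)),\qquad \frac{dy}{d\log\alpha}=O(\alpha\beta).
$$

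Start from $|\alpha|,|\beta|,|y|<\varepsilon'\ll\varepsilon$, with $\alpha\neq0$ and $|\operatorname{Im}\log\alpha|<4\pi$. Move $\log\alpha$ vertically to the real axis, and then along that axis to $\log\varepsilon$. On the first segment $|\beta|$ changes by a bounded factor, and on the second it decreases. The total change of $y$ is $O(\varepsilon')$. So the endpoint is within $O(\varepsilon')$ of the real point $(\varepsilon,0,0)$, near which $F$ is meromorphic. Evaluating $F$ at the endpoint defines a meromorphic function $F_1(\log\alpha,\beta,y)$.

In the same way, the section $\beta=\varepsilon$ gives a meromorphic function $F_2(\alpha,\log\beta,y)$. Both functions equal $F$ for real $y$ and positive $\alpha,\beta$. They therefore coincide as functions of $(\log\alpha,\log\beta,y)$.

The first is single-valued in $\beta$, and the second in $\alpha$. Together they define a meromorphic function on the small polydisc minus $\{\alpha=\beta=0\}$. By Levi's theorem, a meromorphic function extends across an analytic set of codimension two. If $F$ is analytic at $(\varepsilon,0,0)$ or at $(0,\varepsilon,0)$, the extension is bounded for small $\varepsilon'$, and so it is holomorphic.

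The extension agrees with $F$ on the connected real set $\xi\ne0$. Hence it is even in $\xi$.

(b) Along the loop, $\xi=\sqrt\rho\,(\cos\frac\theta2,\sin\frac\theta2)$ stays small and changes sign. The claim follows because the extension is an even first integral.

(c) Extend $F$ off the energy level as an analytic function even in $\xi$. Then

$$
F=F_0(v,z)+c\cdot r+c_0\rho+O(|\xi|^4),
$$

where $c$ and $c_0$ depend on $(v,z)$. In the identity $\dot F=0$, let $r\to0$ within the level, along an arbitrary unit vector $e$. We get

$$
\partial_vF_0\cdot(a+\kappa Ge)+\partial_zF_0\cdot b+c\cdot v+c_0\,e\cdot v=0 .
$$

The part odd in $e$ gives $\kappa\,\partial_vF_0=-c_0G^{-1}v$. This vector is normal to the ellipse. ∎

*Proof of Lemma 2.* Put $t=\varepsilon s$, $\rho=\varepsilon^2R$ and $e=(\cos\theta,\sin\theta)$. The equations become

$$
(Re)''=a\big(\varepsilon^2Re,\varepsilon(Re)',z\big)+\kappa G(z)e,\qquad z'=\varepsilon\,b\big(\varepsilon^2Re,\varepsilon(Re)',z\big),
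$$

with $R(0)=R_0$, $R'(0)=0$ and $z(0)=z^0$.

Let $\mathcal A_k$ be the Banach algebra of series $\sum c_js^j$ with finite norm $\sum(1+j)^k|c_j|$. We seek $R,\theta\in\mathcal A_2$ and $z$ with components in $\mathcal A_1$. The equations take values in $\mathcal A_0$.

For $\varepsilon=R_0=0$ and $z^0=z_0$, equation (3.1) gives the solution $R=\gamma s^2/2$ with $\theta$ and $z$ constant. Near it, the equations and initial conditions define a holomorphic map of Banach spaces. Its derivative is triangular in the order $\delta z,\delta\theta,\delta R$, with diagonal operators

$$
\delta z\mapsto(\delta z',\delta z(0)),\qquad \delta\theta\mapsto\big(\tfrac12\gamma s^2\delta\theta\big)''-N\delta\theta,\qquad \delta R\mapsto(\delta R'',\delta R(0),\delta R'(0)).
$$

The first and third are isomorphisms. The second multiplies $s^j$ by $\gamma\big(\frac12(j+1)(j+2)-\lambda\big)$, so it is an isomorphism $\mathcal A_2\to\mathcal A_0$ by non-resonance.

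The implicit function theorem gives a solution holomorphic in $(\varepsilon,R_0,z^0)$. By uniqueness it is real for real data. Fix a small $\varepsilon>0$. For $\rho_0=0$, the equation at $t=0$ is (3.1), which gives the last assertion. ∎
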